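\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sH}{\mathfrak H}
\newcommand{\sT}{\mathfrak T}
\newcommand{\sU}{\mathfrak U}
\newcommand{\sA}{\mathfrak A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\dC}{\mathbb C}
\newcommand{\bR}{\mathbf R}
\newcommand{\bXi}{\mathbf\Xi}
\newcommand{\As}{A_{\mathrm{sym}}}
\newcommand{\wA}{\widetilde A}

\begin{document}

\title[On Homogeneous Regularizations]{On Homogeneous Regularizations of
Finite Rank Singular Perturbations}
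\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite rank singular perturbations of a nonnegative self-adjoint operator
$A_0$ are considered in the case where $A_0$ is homogeneous and the singular
elements are invariant with respect to a family of unitary operators. By a
theorem of S.~Hassi and S.~Kuzhel, a regularization preserves the invariance
of the singular elements precisely when the associated self-adjoint extension
is homogeneous. A short proof is given, based on the observation that the
extended functionals are determined by their common kernel. The same
observation reduces the existence and uniqueness of a homogeneous admissible
operator to linear algebra, and shows that two of the three hypotheses in
their general uniqueness theorem can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\sH$ is a Hilbert space and $A_0=A_0^*\geq0$ is an unbounded
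operator in it. For $k=1,2$ the space $\sH_k=\cD(A_0^{k/2})$ carries the
inner product $(u,v)_k=((A_0+I)^{k/2}u,(A_0+I)^{k/2}v)$, and $\sH_{-k}$
denotes its dual with respect to $\sH$. The continuous extension
$\mathbb A_0+I$ of $A_0+I$ maps $\sH$ onto $\sH_{-2}$ and $\sH_1$ onto
$\sH_{-1}$, and an element $\psi\in\sH_{-2}$ acts on $\cD(A_0)$ by
\begin{equation}\label{pair}
 \langle\psi,u\rangle=((A_0+I)u,h),\qquad h=(\mathbb A_0+I)^{-1}\psi .
\end{equation}

Fix linearly independent $\psi_1,\dots,\psi_n\in\sH_{-2}$ whose span $\cX$
has trivial intersection with $\sH$. The realizations of the formal sum
\begin{equation}\label{formal}
 A_0+\sum_{i,j=1}^n b_{ij}\langle\psi_j,\cdot\rangle\psi_i
\end{equation}
are sought among the extensions of the closed, densely defined, symmetric
operator
\[
 \As=A_0\upharpoonright\{\,u\in\cD(A_0):\ \langle\psi_j,u\rangle=0,\
 1\leq j\leq n\,\}.
\]
In the method of S.~Albeverio and P.~Kurasov \cite{AK1,AK2}, one first
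regularizes \eqref{formal} by extending each $\langle\psi_j,\cdot\rangle$ to
a functional $\langle\psi_j^{\mathrm{ex}},\cdot\rangle$ on $\cD(\As^*)$. This
involves the choice of a Hermitian matrix $\bR$, and the common kernel of the
extended functionals is the domain of a self-adjoint extension $\wA_\bR$ of
$\As$. S.~Hassi and S.~Kuzhel \cite{HK} studied how $\bR$ can be singled out
by symmetry. They consider a family $\sU=\{U_t\}_{t\in\sT}$ of unitary
operators in $\sH$, closed under taking adjoints, and the following notions,
in which $p$ and $\xi$ are real functions on $\sT$.

\begin{definition}
An operator $A$ is $p(t)$-homogeneous if $U_tAU_t^*=p(t)A$, with equality of
domains, for all $t\in\sT$.
\end{definition}

\begin{definition}
Let $A_0$ be $p(t)$-homogeneous. An element $\psi\in\sH_{-2}\setminus\sH$ is
$\xi(t)$-invariant if
$\langle\psi,U_t^*u\rangle=\xi(t)\langle\psi,u\rangle$ for all
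$u\in\cD(A_0)$ and $t\in\sT$.
\end{definition}

By duality, the latter condition says that the continuous extension of $U_t$
to $\sH_{-2}$ sends $\psi$ to $\xi(t)\psi$.

Suppose that $A_0$ is $p(t)$-homogeneous and each $\psi_j$ is
$\xi_j(t)$-invariant. The main theorem of \cite{HK}, Theorem~4.8 there,
states that the extended functionals are again $\xi_j(t)$-invariant if and
only if $\wA_\bR$ is $p(t)$-homogeneous. It is proved in \cite{HK} by
computing the action of $U_t$ on the defect vectors, deriving transformation
laws for both mappings of a boundary triplet, and reducing each of the two
properties to the same matrix equation.

The aim of this note is a proof without these computations
(Theorem~\ref{main}). The symmetry carries one system of extended functionals
to another, and carries the kernel along with it. Since a system is
determined by its kernel, it stays fixed exactly when its kernel does. The
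complete argument consists of Lemmas~\ref{kernel} and~\ref{action}; it uses
neither the defect vectors nor the self-adjointness of $\wA_\bR$.

In \cite{HK} the main theorem is combined with a description of the so-called
admissible operators \cite[Theorem~3.6]{HK} to obtain two results on the
existence and uniqueness of a homogeneous admissible operator
\cite[Theorems~4.13, 4.14]{HK}. These three results are also proved below
(Theorems~\ref{descr}, \ref{unique}, \ref{ident}). In the general case,
existence is obtained in \cite{HK} from the Krein--von Neumann extension of
an auxiliary homogeneous symmetric operator, which is assumed to exist, under
the further assumption that the Friedrichs and Krein--von Neumann extensions
of $\As$ are transversal. Here the required operator is the common fixed
point of commuting affine maps of matrices. Both assumptions, as well as the
description of admissible operators, become unnecessary for this purpose.

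Several of the ideas have precedents. For symmetries commuting with the
operator, A.~Ibort, F.~Lled\'o and J.~M.~P\'erez-Pardo
\cite[Theorem~3.5]{ILP} transport the von Neumann parameter of an extension
and then appeal to its uniqueness. The proof of Theorem~\ref{main} applies
this principle to the extended functionals. Homogeneous extensions appear as
fixed points of the scaling action in J.~Derezi\'nski's work on rank one
perturbations \cite{D}. Invariant extensions are also described in \cite{Kra}
for continuous scaling groups and in \cite{FRS} for strictly positive
operators. Theorem~\ref{unique} is analogous to the classical theorem on
extending a homogeneous distribution of nonexceptional degree to the origin
\cite[Theorem~3.2.3]{Ho}; for the restoration of symmetries by
finite-dimensional linear algebra in that setting see \cite{BW}. Steps which
follow \cite{HK} are pointed out where they occur, and no result of \cite{HK}
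is assumed.

The symbols $\cD(A)$ and $\cR(A)$ stand for domain and range, and inner
products are linear in the first argument. References to \cite{HK} use the
numbering of the arXiv version.

\section{Preliminaries on extended functionals}

Put $h_j=(\mathbb A_0+I)^{-1}\psi_j$ and $\cD_*=\cD(\As^*)$. By \eqref{pair}
the vectors $h_j$ are a basis of $\cH=\ker(\As^*+I)$, and
$\cD_*=\cD(A_0)\dotplus\cH$ because $-1$ is in the resolvent set of $A_0$.
Define $\tau:\cD(A_0)\to\dC^n$ and $\pi:\cD_*\to\dC^n$ by
\[
 \tau u=(\langle\psi_j,u\rangle)_{j=1}^n,\qquad
 \pi\Big(u+\sum_{j=1}^n\alpha_jh_j\Big)=(\alpha_j)_{j=1}^n
 \qquad(u\in\cD(A_0)).
\]
Then $\ker\tau=\cD(\As)$ and
\begin{equation}\label{taupi}
 (\tau u,\pi h)=((A_0+I)u,h),\qquad u\in\cD(A_0),\ h\in\cH .
\end{equation}
The map $\tau$ is onto, since the $\psi_j$ are linearly independent. Its
linear extensions to $\cD_*$ correspond bijectively to the $n\times n$
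matrices $\bR=(r_{ij})$ through
\[
 \Gamma_\bR(u+h)=\tau u+\bR\pi h,\qquad u\in\cD(A_0),\ h\in\cH .
\]
The extended functionals $\langle\psi_j^{\mathrm{ex}},\cdot\rangle$ are the
components of $\Gamma_\bR$, and
\[
 \wA_\bR=\As^*\upharpoonright\ker\Gamma_\bR .
\]

\begin{lemma}\label{kernel}
One has $\cD_*=\cD(A_0)+\ker\Gamma_\bR$. Consequently,
$\wA_\bR=\wA_{\bR'}$ if and only if $\Gamma_\bR=\Gamma_{\bR'}$.
\end{lemma}

\begin{proof}
Given $f\in\cD_*$, choose $u\in\cD(A_0)$ with $\tau u=\Gamma_\bR f$. Then
$f-u\in\ker\Gamma_\bR$. If the two kernels coincide, then $\Gamma_\bR$ and
$\Gamma_{\bR'}$ agree on both summands.
\end{proof}

The rest of this section recalls standard facts, none of which is needed for
Theorem~\ref{main}. For $f=u+h$ and $g=v+k$, with $u,v\in\cD(A_0)$ and
$h,k\in\cH$, the equality $(\As^*+I)f=(A_0+I)u$ and \eqref{taupi} give
\begin{equation}\label{green}
 [f,g]:=(\As^*f,g)-(f,\As^*g)=(\tau u,\pi g)-(\pi f,\tau v).
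\end{equation}
Two self-adjoint extensions of $\As$ are called \emph{transversal} if their
domains span $\cD_*$. By a count of dimensions this holds exactly when their
domains intersect in $\cD(\As)$.

The map $f\mapsto(\tau u,\pi f)$ identifies $\cD_*/\cD(\As)$ with
$\dC^n\times\dC^n$. The subspaces complementary to the image
$\dC^n\times\{0\}$ of $\cD(A_0)$ are the graphs $\{(-\bR\alpha,\alpha)\}$,
and the form \eqref{green} vanishes on such a graph if and only if
$\bR=\bR^*$. Thus the operators $\wA_\bR$ with Hermitian $\bR$ are precisely
the self-adjoint extensions of $\As$ transversal to $A_0$.

By Krein's theorem \cite{Kre}, \cite[Chapters~10, 13]{S}, the nonnegative
self-adjoint extensions $B$ of $\As$, ordered by their quadratic forms, have
a greatest element $A_F$ (the Friedrichs extension) and a least element $A_N$
(the Krein--von Neumann extension). In terms of resolvents,
\begin{equation}\label{krein}
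 (A_F+I)^{-1}\leq(B+I)^{-1}\leq(A_N+I)^{-1}.
\end{equation}
Moreover, $\cD(A_F)$ is the intersection of $\cD_*$ with the closure of
$\cD(\As)$ in $\sH_1$.

\section{Admissible operators}\label{sec3}

Let $\cH'=\cH\cap\sH_1=(\mathbb A_0+I)^{-1}(\cX\cap\sH_{-1})$, so that
$\cD_*\cap\sH_1=\cD(A_0)\dotplus\cH'$. For $h\in\cH'$ the functional
\eqref{pair} has the continuous extension $(\cdot,h)_1$ to $\sH_1$.
Admissibility means that the regularization respects these extensions; see
\cite[Definitions~3.1, 3.2]{HK}.

\begin{definition}
A Hermitian matrix $\bR$ and the operator $\wA_\bR$ are admissible if
\begin{equation}\label{adm}
 (\Gamma_\bR f,\pi h)=(f,h)_1,\qquad f\in\cD_*\cap\sH_1,\ h\in\cH'.
\end{equation}
\end{definition}

By \eqref{taupi}, the equality \eqref{adm} always holds for $f\in\cD(A_0)$.
Hence it only prescribes the Hermitian form of $\bR$ on the subspace
$\pi\cH'$, namely $(\bR\pi k,\pi h)=(k,h)_1$ for $k,h\in\cH'$. It follows
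that \emph{the admissible matrices form a nonempty real affine space} $\sA$.

Since $(u,h)_1=((\As+I)u,h)$ for $u\in\cD(\As)$ and $h\in\sH_1$, the
orthogonal complement of $\cD(\As)$ in $\sH_1$ is $\cH'$. Therefore
\begin{equation}\label{AF}
 \cD(A_F)=\{\,f\in\cD_*\cap\sH_1:\ (f,h)_1=0\ \text{ for all }h\in\cH'\,\}.
\end{equation}
The next statement is \cite[Theorem~3.4]{HK}, with a condensed form of the
original proof.

\begin{proposition}\label{crit}
A self-adjoint extension $\wA$ of $\As$ is admissible if and only if it is
transversal to $A_0$ and $\cD(\wA)\cap\sH_1\subset\cD(A_F)$.
\end{proposition}

\begin{proof}
Under either condition $\wA=\wA_\bR$ with $\bR$ Hermitian. By
Lemma~\ref{kernel}, $\cD_*\cap\sH_1=\cD(A_0)+(\cD(\wA)\cap\sH_1)$. On the
first summand \eqref{adm} is automatic. On the second it reads $(f,h)_1=0$,
and \eqref{AF} applies.
\end{proof}

The following description is \cite[Theorem~3.6]{HK}. It is included for
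completeness, and the proofs in Section~\ref{sec4} do not depend on it.

\begin{theorem}\label{descr}
Let $\wA$ be a self-adjoint extension of $\As$, let $S=\wA\cap A_F$, and
write $\cR(S+I)=\cR(\As+I)\oplus\widetilde\cH$ with
$\widetilde\cH\subset\cH$. As an extension of $S$, the operator $\wA$ is
always transversal to the Friedrichs extension $S_F$. It is admissible if and
only if
\begin{equation}\label{dims}
 \dim\widetilde\cH=\dim\cH',\qquad
 \widetilde\cH\cap(\cH\ominus\cH')=\{0\}.
\end{equation}
\end{theorem}

\begin{proof}
Since $\As\subset S\subset A_F$, the maximality of $A_F$ gives $S_F=A_F$.
Thus $\wA\cap S_F=S$, which is transversality because the defect numbers are
finite.

Let $P$ be the orthogonal projection of $\sH$ onto $\cH$. Then $P(S+I)$
induces an isomorphism of $\cD(S)/\cD(\As)$ onto $\widetilde\cH$. If
$f=u+k\in\cD(S)$ with $u\in\cD(A_0)$ and $k\in\cH'$, then \eqref{AF} yields
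$((S+I)f,h)=(u,h)_1=-(k,h)_1$ for all $h\in\cH'$. So $P(S+I)f\perp\cH'$ if
and only if $\pi f=0$, and \eqref{dims} is equivalent to the statement
\begin{equation}\label{iso}
 \pi\text{ induces an isomorphism of }\cD(S)/\cD(\As)\text{ onto }\pi\cH'.
\end{equation}

If $\wA$ is admissible, then $\pi$ induces an isomorphism of
$\cD(\wA)/\cD(\As)$ onto $\dC^n$. The preimage of $\pi\cH'$ in $\cD(\wA)$ is
$\cD(\wA)\cap\sH_1$, which equals $\cD(S)$ by Proposition~\ref{crit}. This
gives \eqref{iso}.

Conversely, assume \eqref{iso} and let $u\in\cD(\wA)\cap\cD(A_0)$. Then
$(\tau u,\pi f)=[u,f]=0$ for all $f\in\cD(S)$, so $(u,h)_1=0$ for all
$h\in\cH'$. By \eqref{AF}, $u\in\cD(S)$, and $\pi u=0$ forces
$u\in\cD(\As)$. Hence $\wA$ is transversal to $A_0$. For
$f\in\cD(\wA)\cap\sH_1$ choose $g\in\cD(S)$ with $\pi g=\pi f$. Then
$f-g\in\cD(\wA)\cap\cD(A_0)=\cD(\As)$, so $f\in\cD(A_F)$. By
Proposition~\ref{crit}, $\wA$ is admissible.
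\end{proof}

\section{Regularizations with symmetries}\label{sec4}

From now on $A_0$ is $p(t)$-homogeneous and $\psi_j$ is $\xi_j(t)$-invariant,
$1\leq j\leq n$. Note that $p(t)>0$, as $A_0$ is nonnegative and nonzero.
With $\bXi(t)=\operatorname{diag}(\xi_1(t),\dots,\xi_n(t))$ the invariance
reads
\begin{equation}\label{inv}
 \tau U_t^*=\bXi(t)\tau\quad\text{on }\cD(A_0).
\end{equation}
The left side maps onto $\dC^n$, so $\bXi(t)$ is invertible.

\subsection{Invariant functionals and homogeneous extensions.}

\begin{lemma}\label{action}
Each $U_t$ maps $\cD_*$ onto itself, and for every matrix $\bR$ there is a
unique matrix $T_t\bR$ such that
\begin{equation}\label{T}
 \Gamma_{T_t\bR}=\bXi(t)^{-1}\Gamma_\bR U_t^*,\qquad
 \wA_{T_t\bR}=p(t)^{-1}U_t\wA_\bR U_t^* .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{inv}, $U_t$ maps $\ker\tau=\cD(\As)$ onto itself. Hence
$U_t\As U_t^*=p(t)\As$ and, on taking adjoints,
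\begin{equation}\label{adj}
 U_t\As^*U_t^*=p(t)\As^*,\qquad U_t\cD_*=\cD_* .
\end{equation}
By \eqref{inv} again, $\bXi(t)^{-1}\Gamma_\bR U_t^*$ is a linear extension of
$\tau$ to $\cD_*$. This defines $T_t\bR$. The kernel of this extension is
$U_t\ker\Gamma_\bR$, and so \eqref{adj} gives the second formula.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.8]{HK}}]\label{main}
The extended functionals determined by $\bR$ satisfy
\begin{equation}\label{exinv}
 \langle\psi_j^{\mathrm{ex}},U_t^*f\rangle
 =\xi_j(t)\langle\psi_j^{\mathrm{ex}},f\rangle,\qquad
 f\in\cD(\As^*),\quad 1\leq j\leq n,\quad t\in\sT,
\end{equation}
if and only if $\wA_\bR$ is $p(t)$-homogeneous.
\end{theorem}

\begin{proof}
By \eqref{T}, the relations \eqref{exinv} say that
$\Gamma_{T_t\bR}=\Gamma_\bR$ for all $t$, and homogeneity says that
$\wA_{T_t\bR}=\wA_\bR$ for all $t$. These are equivalent by
Lemma~\ref{kernel}.
\end{proof}

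\subsection{Existence and uniqueness of a homogeneous admissible operator.}

The regularizations in Theorem~\ref{main} are the common fixed points of the
maps $T_t$. These maps commute, even if the operators $U_t$ do not.

\begin{lemma}\label{affine}
For all $s,t\in\sT$ one has $T_t\sA\subset\sA$, $T_sT_t=T_tT_s$, and
\begin{equation}\label{entries}
 (T_t\bR)_{ij}=\frac{p(t)}{\xi_i(t)\xi_j(t)}\,r_{ij}
 +\frac{1-p(t)}{\xi_i(t)}\,(h_j,U_th_i).
\end{equation}
\end{lemma}

\begin{proof}
The operator $U_t$ is a homeomorphism of $\sH_1$ which maps each of
$\cD(A_0)$, $\cD(\As)$, $\cD_*$, and therefore also $\cD(A_F)$, onto itself.
So $T_t\sA\subset\sA$ by \eqref{T} and Proposition~\ref{crit}.

The unitary operator $W=U_t^*U_s^*U_tU_s$ commutes with $A_0$ and satisfies
$\tau W=\tau$, since the factors $p$ and $\bXi$ cancel. Thus, for
$u\in\cD(A_0)$,
\[
 ((A_0+I)u,W^*h_j)=((A_0+I)Wu,h_j)=((A_0+I)u,h_j).
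\]
Hence $W$ is the identity on $\cH$, and $\Gamma_\bR W=\Gamma_\bR$. This gives
$\Gamma_\bR U_t^*U_s^*=\Gamma_\bR U_s^*U_t^*$, that is, $T_sT_t=T_tT_s$.

Finally, for $u\in\cD(A_0)$ and $f\in\cD_*$, formulas \eqref{green},
\eqref{inv} and \eqref{adj} give
\[
 (\bXi(t)\tau u,\pi U_t^*f)=[U_t^*u,U_t^*f]=p(t)[u,f]=p(t)(\tau u,\pi f),
\]
so $\pi U_t^*=p(t)\bXi(t)^{-1}\pi$. Consequently
$U_t^*h_j=v+p(t)\xi_j(t)^{-1}h_j$ with $v\in\cD(A_0)$. Applying $\As^*+I$
yields $(A_0+I)v=(1-p(t))U_t^*h_j$, and so
$\langle\psi_i,v\rangle=(1-p(t))(h_j,U_th_i)$. The $j$th column of $T_t\bR$
is $\bXi(t)^{-1}\Gamma_\bR U_t^*h_j$, and \eqref{entries} follows.
\end{proof}

In particular, $\wA_\bR$ is $p(t)$-homogeneous if and only if $\bR$ solves
the system of \cite[Corollary~4.10]{HK}:
\begin{equation}\label{system}
 \Big(\xi_i(t)-\frac{p(t)}{\xi_j(t)}\Big)r_{ij}=(1-p(t))(h_j,U_th_i),
 \qquad 1\leq i,j\leq n,\quad t\in\sT .
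\end{equation}

\begin{theorem}\label{unique}
The following conditions are equivalent:
\begin{enumerate}
\def\labelenumi{\rm(\roman{enumi})}
\item for every pair $i,j$ there is $t_{ij}\in\sT$ with
$\xi_i(t_{ij})\xi_j(t_{ij})\neq p(t_{ij})$;
\item the system \eqref{system} has exactly one solution $\bR$;
\item $\As$ has exactly one $p(t)$-homogeneous self-adjoint extension $\wA$
transversal to $A_0$.
\end{enumerate}
If they hold, then $\wA$ is admissible. Hence it is the unique
$p(t)$-homogeneous admissible operator for the regularization of
\eqref{formal}.
\end{theorem}

\begin{proof}
Assume (i) and put
\[
 c_{ij}=\frac{p(t_{ij})}{\xi_i(t_{ij})\xi_j(t_{ij})}\neq1,\qquad
 Q_{ij}\bR=\frac{T_{t_{ij}}\bR-c_{ij}\bR}{1-c_{ij}} .
\]
The map $Q_{ij}$ is a real affine combination of $T_{t_{ij}}$ and the
identity. By Lemma~\ref{affine} it preserves $\sA$ and commutes with every
$T_t$. By \eqref{entries} it acts on each entry separately and sends the
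$(i,j)$ entry to a constant. The composition $Q$ of all the $Q_{ij}$ is
therefore a constant map on the space of all matrices. Its value $\bR_0$
belongs to $\sA$, because $\sA$ is nonempty, and
\[
 T_t\bR_0=T_tQ\bR_0=QT_t\bR_0=\bR_0,\qquad t\in\sT.
\]
Any common fixed point $\bR$ of the maps $T_t$ satisfies $\bR=Q\bR=\bR_0$.
This proves (ii), (iii) and the admissibility of $\wA=\wA_{\bR_0}$.

If (i) fails for a pair $i,j$, then it also fails for $j,i$. Adding $1$ to
the entries in the positions $(i,j)$ and $(j,i)$ then turns any solution of
\eqref{system} into another one, and a Hermitian solution into a Hermitian
one. So (ii) and (iii) fail.
\end{proof}

It remains to identify $\wA$ in the two extreme cases. The argument for this
is essentially that of \cite{HK}. For the homogeneity of $A_N$ see also
\cite{MT} and \cite[Proposition~2.6]{BDG}.

\begin{theorem}\label{ident}
Under the conditions of Theorem~\ref{unique}, the operator $\wA$ is
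nonnegative, and $A_F$ and $A_N$ are transversal. If $\cX\subset\sH_{-1}$,
then $\wA=A_F$. If $\cX\cap\sH_{-1}=\{0\}$, then $A_0=A_F$ and $\wA=A_N$.
\end{theorem}

\begin{proof}
If $p(t)=1$, then $U_t$ commutes with $A_0$, and \eqref{inv} gives
$U_th_1=\xi_1(t)h_1$, whence $\xi_1(t)^2=1=p(t)$. Thus $p(t_{11})\neq1$. The
spectral subspace of $\wA$ for a compact subset of $(-\infty,0)$ lies in
$\cD(\wA)$ and meets $\cD(\As)$ only in $0$, so its dimension is at most $n$.
The negative spectrum of $\wA$ is therefore finite. Being invariant under
multiplication by $p(t_{11})$, it is empty.

Let $f\in\cD(A_F)\cap\cD(A_N)$. The outer operators in \eqref{krein} both
send $(\As^*+I)f$ to $f$, hence so does the middle one. Taking $B=A_0$ and
$B=\wA$ gives $f\in\cD(A_0)\cap\cD(\wA)=\cD(\As)$. So $A_F$ and $A_N$ are
transversal.

If $\cX\subset\sH_{-1}$, then $\cD_*\subset\sH_1$, and $\wA=A_F$ by
Proposition~\ref{crit}. If $\cX\cap\sH_{-1}=\{0\}$, then $A_F=A_0$ by
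\eqref{AF}, so $A_N$ is transversal to $A_0$. The map
$B\mapsto p(t)^{-1}U_tBU_t^*$ is an order preserving bijection of the set of
nonnegative self-adjoint extensions of $\As$, and so it fixes the least
element $A_N$. By the uniqueness in Theorem~\ref{unique}, $A_N=\wA$.
\end{proof}

\begin{remark}
Theorem~4.13 of \cite{HK} is the case of Theorems~\ref{unique}
and~\ref{ident} in which (ii) and $\cX\cap\sH_{-1}=\{0\}$ are assumed.
Theorem~4.14 of \cite{HK} derives the existence and uniqueness of a
homogeneous admissible operator from (i) and two further hypotheses. One is
the transversality of $A_F$ and $A_N$. The other is the existence of a
homogeneous operator $S$, $\As\subset S\subset A_F$, satisfying \eqref{dims}.
Both are consequences of (i): the first by Theorem~\ref{ident}, and the
second by Theorem~\ref{descr} applied to $S=\wA\cap A_F$.
\end{remark}

\begin{example}
Let $A_0=-d^2/dx^2$ in $L_2(\mathbb R)$, $\psi_1=\delta$ and
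$\psi_2=\delta'$, as in \cite[Example~4.16]{HK}. For the dilations
$U_tf(x)=\sqrt t f(tx)$, $t>0$, the triple $(p,\xi_1,\xi_2)$ equals
$(t^{-2},t^{-1/2},t^{-3/2})$. For the reflection $U_0f(x)=f(-x)$ it equals
$(1,1,-1)$. Condition (i) holds with $t_{11}=t_{22}=2$ and
$t_{12}=t_{21}=0$. Nothing else has to be checked to conclude that there is
exactly one homogeneous admissible operator.
\end{example}

\end{document}
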